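\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ttr}{\mathcal{T}_{\rm tr}^N}

\begin{document}
\title[A short proof of the freezing time estimates for the FEP]{A short proof of the freezing time estimates for the subcritical Facilitated Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blondel, Erignoux, Kim and Lee proved that the Facilitated Exclusion Process on a ring of $N$ sites freezes in time $\Theta(\log^3N)$ from a Bernoulli measure of density $\rho<1/2$, and in time $N^{(2\wedge4\alpha)+o(1)}$ from a uniform configuration of density $1/2-N^{-\alpha}$. We give a short, self-contained proof of both theorems. It rests on one counting inequality for the number of pairs of adjacent particles. This inequality gives both upper bounds and, through a linear martingale, the near-critical lower bound. No barriers, couplings or decorrelation estimates are needed, and the near-critical error $N^{o(1)}$ improves to a power of $\log N$.
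\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the Facilitated Exclusion Process (FEP), a particle may jump to an empty neighboring site only if its other neighbor is occupied. On a ring with density below $1/2$, all particles end up isolated and the dynamics stops. This note concerns the time at which that happens.

Polylogarithmic bounds on the transient period were obtained from product measures in \cite{BESS20,BES21}. Erignoux and Massouli\'e \cite{EM24} then mapped the FEP to the SSEP with traps (SWT) and determined the worst-case transience time. Using their mapping, Blondel, Erignoux, Kim and Lee \cite{BEKL26} proved two theorems on typical initial data: the freezing time has order $\log^3N$ at a fixed density $\rho<1/2$, and order $N^{(2\wedge4\alpha)+o(1)}$ at density $1/2-N^{-\alpha}$. Their subcritical upper bound goes through barriers that no particle can ever cross, which are built from cut points of a random walk. Their near-critical lower bound compares currents in distant boxes and needs a dynamical decorrelation estimate. For higher dimensions, see \cite{KLS26}.

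We prove both theorems without either construction. Cut the ring of the SWT at the traps that remain at time $t$. No particle has ever entered one of the resulting intervals, so each of them holds at most its initial excess of particles over traps. Long intervals have a small excess per site, and a random walk is unlikely to have stayed in a short one. This bounds the density of surviving particles at every time (Proposition \ref{prop:decay}), and the upper bounds follow. The same estimate gives the near-critical \emph{lower} bound. Indeed, mass is transported only by surviving particles, and there are too few of them to flatten an initial fluctuation of width $\ell$ much before time $\ell^2$.

Several ingredients come from earlier work. The mapping to the SWT is from \cite{EM24}. That a surviving particle is confined to an initially supercritical interval is observed in \cite[Section 6.2]{BEKL26}, where it is used for the near-critical upper bound. It is also the idea behind the ``busy subgraphs'' of the parking model \cite{DGJLS19,DLS20}. Our subcritical lower bound is a streamlined version of \cite[Section 4.2]{BEKL26}, and a similar argument appears in \cite{DLS20}. Density decay with exponent $1/4$ is known for annihilating systems of independent walkers \cite{BL91,JJLS20,BP26}. Testing the initial mass against a Green function, as our tent function does, is familiar from the divisible sandpile \cite{LMPU16}. What we add is the counting form of the confinement argument (Lemma \ref{lem:count}) and its use in place of both barriers and decorrelation. No result of these papers is assumed below.

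Section \ref{sec:model} states the theorems, and Section \ref{sec:decay} proves the density estimate. Sections \ref{sec:sub} and \ref{sec:near} treat the subcritical and near-critical cases. Two elementary tail bounds are proved in the Appendix.

\section{Model and results}\label{sec:model}

\subsection{The model}
Let $\T_N=\Z/N\Z$. The FEP $\{\eta_t\}_{t\ge0}$ is the Markov process on $\{0,1\}^{\T_N}$ in which each of the transitions
\[
110\to101,\qquad 011\to101
\]
occurs at rate $1$ on every triple of consecutive sites. We write $\Prob^N_\nu$ for its law with initial distribution $\nu$. Let $\nu_\rho$ be the Bernoulli product measure of density $\rho$, and let $\nu_{N,K}$ be the uniform measure on configurations with $K$ particles.

\subsection{Transient and frozen configurations}
A configuration is \emph{transient} if it contains both patterns $00$ and $11$, and \emph{frozen} if it does not contain $11$. The \emph{transience time} $\Ttr$ is the first time at which $\eta_t$ is not transient. With fewer than $N/2$ particles the pattern $00$ is always present, so $\Ttr$ is the time at which the process freezes.

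\subsection{The subcritical freezing time}
The first result is \cite[Theorem 2.1]{BEKL26}, with explicit constants.

\begin{thm}\label{thm:main}
Let $\rho\in(0,1/2)$, $C_{\rm LB}=(800\log^2\rho)^{-1}$ and $C_{\rm UB}=82\,(\frac12-\rho)^{-4}$. Then
\[
\lim_{N\to\infty}\Prob^N_{\nu_\rho}\left[C_{\rm LB}\log^3N<\Ttr<C_{\rm UB}\log^3N\right]=1.
\]
The same holds from $\nu_{N,K}$, for any sequence $K=K_N$ with $K/N\to\rho$.
\end{thm}

\begin{rem}
As $\rho\uparrow\frac12$, the constant $C_{\rm UB}$ improves on that of \cite[Remark 2.2]{BEKL26} by a factor of order $\log^2(\frac12-\rho)$. As in that paper, $C_{\rm LB}$ stays bounded.
\end{rem}

\subsection{The near-critical freezing time}
The second result implies \cite[Theorem 2.3]{BEKL26}, where the bounds are $\ell_N^2N^{\pm\varepsilon}$ for arbitrary $\varepsilon>0$.

\begin{thm}\label{thm:main2}
Let $\alpha\in(0,1)$, $K=\lfloor N/2-N^{1-\alpha}\rfloor$ and $\ell_N=N^{1\wedge2\alpha}$. Then
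\[
\lim_{N\to\infty}\Prob^N_{\nu_{N,K}}\left[\frac{\ell_N^2}{\log^9N}<\Ttr\le81\,\ell_N^2\log^3N\right]=1.
\]
\end{thm}

\section{Trap-free intervals and density decay}\label{sec:decay}

From now on the FEP starts from $\nu_{N,K}$, where $3\le K<N/2$, and we set $p=K/N$.

\subsection{Mapping to the SSEP with traps}
Number the particles cyclically by $\T_K$, starting from a uniformly chosen one. Let $g_t(i)$ be the number of empty sites between particles $i$ and $i+1$ at time $t$, and set $\xi_t(i)=1-g_t(i)$. Then $\xi_t$ belongs to
\[
\Gamma=\Big\{\xi\in\Z_{\le1}^{\T_K}:\ \sum_i\xi(i)=2K-N\Big\}.
\]
A FEP configuration with a marked particle amounts to a point of $\T_N$ together with an element of $\Gamma$. Hence $\xi_0$ has the uniform law $\mu$ on $\Gamma$, which is rotation invariant.

Particle $i$ can jump to the right exactly when $g(i-1)=0$ and $g(i)\ge1$, and the jump moves one unit from $g(i)$ to $g(i-1)$. Left jumps are symmetric. So $\xi_t$ is the Markov process, called the SWT, in which for each ordered pair of neighbors $i,j$,
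\[
\xi\to\xi-\delta_i+\delta_j\quad\text{at rate}\quad\mathbf 1\{\xi(i)=1,\ \xi(j)\le0\}.
\]
In what follows, a \emph{particle} is a site with $\xi(i)=1$ and a \emph{trap} is a site with $\xi(i)<0$. A particle that jumps into a trap is destroyed. Neither particles nor traps are ever created. Since $2K-N<0$, every $\xi\in\Gamma$ has a trap. If $A_t=\sum_i\xi_t(i)^+$ denotes the number of particles, then
\[
\{\Ttr>t\}=\{A_t\ge1\}.
\]
We write $\Q_\xi$, $\Q_\mu$ for the laws of the SWT started from $\xi$, $\mu$, and $\E_\xi$, $\E_\mu$ for the expectations.

We realize the SWT by stirring. Put a marker on each site and an independent rate $1$ Poisson clock on each edge. When a clock rings, the two markers on its edge are exchanged, and if exactly one endpoint holds a particle, that particle jumps across. If both do, we regard the two particles as exchanged. Thus each marker is a random walk jumping at rate $1$ to each neighbor, and \emph{each particle follows its marker until it falls into a trap}. Let $q(m,t)$ be the probability that such a walk on $\Z$, started at $0$, stays in $(-m,m)$ up to time $t$. By Lemma \ref{lem:walk},
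\begin{equation}\label{eq:walk}
e^{-3t/m^2}\le q(m,t)\le2e^{-t/m^2}\qquad\text{for all integers } m\ge1.
\end{equation}

Finally, as in \cite[Lemma 5.1]{BEKL26}, we compare $\mu$ with a product measure. Let $\pi_p$ be the law under which the gaps $g(i)=1-\xi(i)$ are i.i.d.\ with $\pi_p(g(i)=k)=p(1-p)^k$ for $k\ge0$. Each $\xi(i)$ then has mean $-(1-2p)/p$ and variance $(1-p)/p^2$. The measure $\pi_p$ is constant on $\Gamma$, and
\[
\pi_p(\Gamma)=\binom{N-1}{K-1}p^K(1-p)^{N-K}=p\,P\big(\mathrm{Bin}(N,p)=K\big)\ge\frac p{N+1}\ge N^{-2},
\]
because $K$ is the mode of this binomial law. Therefore
\begin{equation}\label{eq:compare}
\mu\le N^2\pi_p .
\end{equation}

\subsection{Counting the surviving particles}
For an interval $J\subsetneq\T_K$ let $S_J(\xi)=\sum_{i\in J}\xi(i)$. For $r>0$ let
\[
D_r(\xi)=\max_{|J|>r}\frac{S_J(\xi)^+}{|J|},
\]
with $D_r=0$ if there is no such interval.

\begin{lem}\label{lem:count}
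For all $\xi\in\Gamma$ and $r,t>0$,
\[
\E_\xi[A_t]\le K\left(D_r(\xi)+2e^{-t/r^2}\right).
\]
\end{lem}

\begin{proof}
The traps present at time $t$ cut the ring into disjoint trap-free intervals. Let $J$ be one of them. The sites bordering $J$ have been traps throughout $[0,t]$, so no particle has entered $J$ during this time. This has two consequences.
\begin{enumerate}
\item The number of particles in $J$ at time $t$ is $S_J(\xi_t)\le S_J(\xi)$.
\item Each of these particles, and hence its marker, has stayed in $J$ throughout $[0,t]$.
\end{enumerate}
By (1), the intervals with $|J|>r$ hold at most $KD_r(\xi)$ particles in total. Intervals with $|J|\le r$ exist only if $r\ge1$. By (2), each particle in such an interval has a marker whose displacement has stayed in $(-\lfloor r\rfloor,\lfloor r\rfloor)$. By \eqref{eq:walk}, the expected number of such markers is at most $2Ke^{-t/r^2}$.
\end{proof}

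\subsection{Decay of the density}
Let $a(t)=\E_\mu[A_t]/K$. By rotation invariance, $a(t)=\E_\mu[\xi_t(i)^+]$ for every $i$.

\begin{prop}\label{prop:decay}
For all $t>0$,
\begin{equation}\label{eq:decay}
a(t)\le\frac1p\left(6\Big(\frac{\log^3N}{t}\Big)^{1/4}-(1-2p)\right)^{+}+\frac3{N^2}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:geo} with $u=5p^{-1}\sqrt{|J|\log N}$, a given interval $J$ satisfies
\[
p\,S_J\le5\sqrt{|J|\log N}-(1-2p)|J|
\]
except with $\pi_p$-probability at most $N^{-6}$. There are at most $N^2$ intervals. By \eqref{eq:compare}, outside an event of $\mu$-probability at most $N^{-2}$ the inequality holds for all of them, and then
\[
D_r\le\frac1p\Big(5\sqrt{(\log N)/r}-(1-2p)\Big)^+ .
\]
On the exceptional event we use $A_t\le K$. Elsewhere we apply Lemma \ref{lem:count} with $r^2=t/(2\log N)$, so that $e^{-t/r^2}=N^{-2}$. Since $5\cdot2^{1/4}<6$, this gives \eqref{eq:decay}.
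\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:sub}

\subsection{Upper bound}
The first term in \eqref{eq:decay} vanishes at $t=81(\frac12-p)^{-4}\log^3N$. Since $\Q_\mu[A_t\ge1]\le Ka(t)$, we obtain, for all $3\le K<N/2$,
\begin{equation}\label{eq:upper}
\Q_\mu\left[\Ttr>81\big(\tfrac12-p\big)^{-4}\log^3N\right]\le\frac2N .
\end{equation}

\subsection{Lower bound}
Suppose that $p\to\rho\in(0,1/2)$, and set
\[
m=\Big\lfloor\frac{\log N}{8|\log p|}\Big\rfloor,\qquad t=\frac{m^2\log N}{12}\sim\frac{\log^3N}{768\log^2\rho}.
\]
For $1\le j\le\lfloor K/2m\rfloor$, let $B_j$ be the block of $2m-1$ sites centered at $2mj$. Let $E_j$ be the event that $B_j$ is initially full of particles and that the marker starting at its center stays in $B_j$ up to time $t$. On $E_j$ the central particle meets no trap, so $A_t\ge1$.

The events $E_j$ depend on disjoint sets of sites and clocks. If $\xi_0$ has law $\pi_p$, they are therefore independent, and by \eqref{eq:walk} each has probability
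\[
p^{2m-1}q(m,t)\ge N^{-1/4}\cdot N^{-1/4}.
\]
By \eqref{eq:compare},
\begin{equation}\label{eq:lower}
\Q_\mu\left[\Ttr\le t\right]\le N^2\big(1-N^{-1/2}\big)^{\lfloor K/2m\rfloor}\xrightarrow{N\to\infty}0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Estimates \eqref{eq:upper} and \eqref{eq:lower} prove the statement for $\nu_{N,K}$ along every sequence with $K/N\to\rho$. The convergence is thus uniform over $|K-\rho N|\le N^{2/3}$. The measure $\nu_\rho$ is a mixture of the $\nu_{N,K}$ in which these values of $K$ have total weight tending to $1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:near}

In this section $K=\lfloor N/2-N^{1-\alpha}\rfloor$, and $N$ is large enough that $p\ge1/3$.

\subsection{Lower bound}
For $x\in\T_K$ and an integer $1\le\ell<K/2$, we test the configuration against a tent function:
\[
Z_x(\xi)=\sum_{|i|<\ell}(\ell-|i|)\,\xi(x+i).
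\]
A frozen configuration has $Z_x\le0$ for all $x$. We show that $Z_x$ moves slowly, and that some $Z_x$ is initially large.

\begin{lem}\label{lem:tent}
For $0<t\le N^2$,
\[
\E_\mu\big|Z_x(\xi_t)-Z_x(\xi_0)\big|\le96\,(t\log N)^{3/4}+12+\sqrt{2\ell t}.
\]
\end{lem}

\begin{proof}
The jump rate from $i$ to $i+1$ minus the jump rate from $i+1$ to $i$ is $\xi(i)^+-\xi(i+1)^+$. The discrete Laplacian of $i\mapsto(\ell-|i|)^+$ is $\delta_{-\ell}+\delta_\ell-2\delta_0$. Summation by parts and Dynkin's formula therefore give
\[
Z_x(\xi_t)-Z_x(\xi_0)=\int_0^t\big(\xi_s(x-\ell)^++\xi_s(x+\ell)^+-2\xi_s(x)^+\big)\,ds+M_t ,
\]
where $M$ is a martingale with $M_0=0$. The value of $Z_x$ changes only by $\pm1$, and only when one of $2\ell$ clocks rings, so $\E_\mu[M_t^2]\le2\ell t$. The expected absolute value of the integral is at most $4\int_0^ta(s)\,ds$. Finally, \eqref{eq:decay} gives $\int_0^ta(s)\,ds\le24(t\log N)^{3/4}+3$.
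\end{proof}

Now choose
\[
n=\lceil\log^2N\rceil,\qquad\ell=\Big\lfloor\frac{\ell_N}{6n}\Big\rfloor,\qquad t=\frac{\ell_N^2}{\log^9N}\sim\frac{36\,\ell^2}{\log^5N}.
\]
With these values, the bound in Lemma \ref{lem:tent} is $O(\ell^{3/2}\log^{-5/2}N)$.

Let $x_j=2\ell j$ for $1\le j\le n$. Since $2\ell n\le N/3\le K$, the variables $Z_{x_j}$ involve disjoint sets of sites, and so they are i.i.d.\ under $\pi_p$. Their mean is $-\ell^2(1-2p)/p$, which is $o(\ell^{3/2})$ because $1-2p=O(N^{-\alpha})$ and $\ell=o(N^{2\alpha})$. Their variance is asymptotic to $\frac43\ell^3$. The third absolute central moments of the summands of $Z_{x_j}$ add up to $O(\ell^4)=o(\ell^{9/2})$. By Lyapunov's central limit theorem, $Z_{x_j}/\ell^{3/2}$ converges in law to $\mathcal N(0,4/3)$. Hence there is $c>0$ such that $\pi_p(Z_{x_j}\ge\ell^{3/2})\ge c$ for all large $N$.

If $\Ttr\le t$, then either $Z_{x_j}(\xi_0)<\ell^{3/2}$ for all $j$, or some $Z_{x_j}$ has dropped by at least $\ell^{3/2}$ between times $0$ and $t$. We bound the first event by \eqref{eq:compare}, and the second by Lemma \ref{lem:tent} and Markov's inequality:
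\begin{equation}\label{eq:lower2}
\Q_\mu\left[\Ttr\le t\right]\le N^2(1-c)^n+O\big(n\log^{-5/2}N\big)\xrightarrow{N\to\infty}0 .
\end{equation}

\subsection{Upper bound}
If $\alpha<1/2$, then $(\frac12-p)^{-4}\le N^{4\alpha}=\ell_N^2$, and \eqref{eq:upper} is the required bound. If $\alpha\ge1/2$, we apply Lemma \ref{lem:count} with $r=K$, for which $D_r=0$, and obtain
\[
\Q_\mu\left[\Ttr>N^2\log N\right]\le2K\,e^{-N^2(\log N)/K^2}\le N^{-3}.
\]
Together with \eqref{eq:lower2}, this proves Theorem \ref{thm:main2}.\qed

\appendix
\section{Two elementary estimates}

Both estimates are classical; compare \cite[Appendices B and C]{BEKL26}.

\begin{lem}\label{lem:walk}
Let $X$ be the walk on $\Z$ started at $0$ that jumps at rate $1$ to each neighbor. Let $\tau$ be its hitting time of $\{-m,m\}$, for an integer $m\ge1$. Then $e^{-3t/m^2}\le P(\tau>t)\le2e^{-t/m^2}$ for all $t\ge0$.
\end{lem}

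\begin{proof}
For $\lambda=4\sin^2(\theta/2)$, the process $e^{\lambda t}\cos(\theta X_t)$ is a martingale, so
\[
E\big[e^{\lambda(t\wedge\tau)}\cos(\theta X_{t\wedge\tau})\big]=1 .
\]
For $\theta=\pi/(2m)$, the cosine vanishes at time $\tau$. Thus $1\le e^{\lambda t}P(\tau>t)$, with $\lambda\le\theta^2\le3/m^2$. For $\theta=\pi/(3m)$, the cosine is at least $1/2$ up to time $\tau$. Thus $1\ge\frac12e^{\lambda t}P(\tau>t)$, with $\lambda\ge1/m^2$ because $\sin\frac\pi{6m}\ge\frac1m\sin\frac\pi6$.
\end{proof}

\begin{lem}\label{lem:geo}
For every interval $J$ and every $u>0$,
\[
\pi_p\Big(S_J\ge u-\frac{1-2p}{p}\,|J|\Big)\le\exp\Big(-\frac{p^2u^2}{4|J|}\Big).
\]
\end{lem}

\begin{proof}
The event is $\sum_{i\in J}(g(i)-Eg)\le-u$, where $g$ denotes one geometric gap. We have $Eg^2\le2/p^2$, and $e^{-y}\le1-y+y^2/2$ for $y\ge0$. Hence $Ee^{-\lambda g}\le\exp(-\lambda Eg+\lambda^2/p^2)$ for $\lambda>0$. By Markov's inequality the probability is at most $\exp(-\lambda u+|J|\lambda^2/p^2)$. Take $\lambda=p^2u/(2|J|)$.
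\end{proof}

\end{document}
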